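\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Short Proof of Andrews Style Identities]
{A Short Proof of the Andrews Style Partition Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05A15, 05A17, 11P84, Secondary 05A19}

\keywords{Integer Partition, Rogers-Ramanujan-Gordon Identities}


\begin{abstract}
\noindent
Kur\c{s}ung\"{o}z found the generating functions of partitions that obey Gordon's condition
and in which every even part, or every odd part, occurs a multiple of $d$ times.
We give a short proof of his theorem which quotes only Jacobi's triple product identity.
One classical series, interpolated between the points of an arithmetic progression,
satisfies a summation formula whose iteration lists the partitions.
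All cases come out together, among them the theorems of Gordon, of Andrews, and of Kim and Yee.
\end{abstract}

\maketitle

\section{Introduction}
\label{secIntro}

The identities in this note descend from those of Rogers, Ramanujan and Schur~\cite{RR, Schur}.
In the language of partitions, the first of these reads as follows.

\begin{theorem}
\label{thRR}
  There are as many partitions of $n$ whose parts differ by at least two
  as there are partitions of $n$ into parts $\equiv \pm 1 \pmod{5}$.
\end{theorem}

To state its extensions we use the standard symbols
\[
  (z; q)_n = \prod_{i=0}^{n-1} (1 - zq^i), \qquad
  (z_1, \ldots, z_s; q)_n = (z_1; q)_n \cdots (z_s; q)_n,
\]
where $n = \infty$ is allowed.
Gordon~\cite{Gordon} placed Theorem \ref{thRR} in an infinite family.

\begin{theorem}
\label{thGordon}
  Let $1 \leq b \leq K$.
  The partitions in which any two consecutive integers occur fewer than $K$ times in total,
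  and $1$ occurs fewer than $b$ times, are generated by
  \[
    \frac{(q^b, q^{2K+1-b}, q^{2K+1}; q^{2K+1})_\infty}{(q; q)_\infty}.
  \]
\end{theorem}

Andrews~\cite{AndrewsParity} discovered that a product formula survives the addition of a parity condition.

\begin{theorem}
\label{thAndrews}
  If $b \equiv K \pmod{2}$, then those partitions in Theorem \ref{thGordon}
  whose even parts all have even multiplicity are generated by
  \[
    \frac{(q^b, q^{2K+2-b}, q^{2K+2}; q^{2K+2})_\infty}{(q^4; q^4)_\infty (q; q^2)_\infty}.
  \]
\end{theorem}

He also gave a companion for odd parts,
and Kim and Yee~\cite{KimYee} settled the case $b \not\equiv K \pmod 2$.
Combinatorial treatments of these parity results can be found in~\cite{CSS, DJ}.
Kur\c{s}ung\"{o}z~\cite{Kur} replaced even multiplicities by multiples of any $d$ that divides $2K$.
His result is Theorem \ref{thmMain} below.

The only proof for general $d$ that we know of is the one in~\cite{Kur},
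whose scheme was later carried over to overpartitions~\cite{KZ}.
It solves a coupled system of functional equations in two variables.
The solution is built from four families of coefficients, two of which have three branches each.
Four relations among these have to be checked case by case,
and the resulting series are then converted to products, again by cases.

Our purpose is to give a simpler proof.
It uses one family of coefficients, with no branches, and two one-line relations for that family.
There is no second variable and no uniqueness argument,
and the three cases of the theorem are three readings of one interpolation formula.
Every computation is written out.
Theorems \ref{thRR}--\ref{thAndrews} are not assumed; they are proved along with the rest.

Several ingredients are old.
Our series is a specialization of the one of Rogers and Selberg~\cite{RR, Selberg},
with which Andrews proved Theorem \ref{thGordon}~\cite{AndrewsAnalytic}, \cite[Ch.~7]{AndrewsBook},
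and Lemma \ref{lmSeries} reproves classical properties of it.
Its use with half-integral parameters goes back to Bressoud~\cite{Bressoud} and Andrews~\cite{AndrewsParity}.
Iterating a recurrence until the remaining series tend to $1$
is the device of Andrews and Baxter~\cite{AB} and of Lepowsky and Zhu~\cite{LZ}.
The interpolation weights are already present inside the coefficients of~\cite{Kur}.
What we add is the observation that the weights can be kept outside the sum,
where one difference equation serves both parities and all residues modulo $d$.

Section \ref{secPrelim} fixes notation, and section \ref{secMain} contains the theorem with its entire proof.
Section \ref{secConstruction} explains how one is led to the series,
and section \ref{secFuture} comments on some remaining questions.

\section{Preliminaries}
\label{secPrelim}

We identify a partition of $n$ with its sequence of frequencies $(f_1, f_2, \ldots)$,
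where $f_i \geq 0$ counts the parts equal to $i$, so that $n = \sum_i i f_i$.
Fix positive integers $d$ and $K$.
As in~\cite{Kur}, ${}_dB_{K, b}(n)$ counts the partitions of $n$ that satisfy
\begin{equation}
\label{eqGordonCond}
  f_1 < b, \qquad f_i + f_{i+1} < K \quad (i \geq 1),
\end{equation}
and have $d \mid f_i$ for every even $i$.
With odd $i$ in place of even $i$, the count is ${}_d\overline{B}_{K, b}(n)$.

All series are formal Laurent series in $q$.
For an integer $b$, put
\[
  \theta(b) = (q^b, q^{2K+d-b}, q^{2K+d}; q^{2K+d})_\infty.
\]
The one result we quote is the triple product identity~\cite[Theorem 2.8]{AndrewsBook}, in the following form.

\begin{theorem}[Jacobi]
\label{thmJTP}
  For every integer $b$,
  \begin{equation}
  \label{eqJTP}
    \theta(b) = \sum_{m = -\infty}^{\infty} (-1)^m q^{(2K+d)\binom{m}{2} + mb}.
  \end{equation}
\end{theorem}

\section{Main Results}
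\label{secMain}

We prove the following theorem.

\begin{theorem}[Kur\c{s}ung\"{o}z~\cite{Kur}]
\label{thmMain}
  Let $d, e, f, a, k$ be integers with $1 \leq f \leq d$, $0 \leq a \leq k$,
  and $e = d$ or $2e = d$.  Put $K = dk + e$.  Then
  \begin{multline}
  \label{eqMainEven}
    (q^{2d}; q^{2d})_\infty (q; q^2)_\infty \sum_{n \geq 0} {}_dB_{K, da+f}(n) q^n \\
    = \begin{cases}
      \dfrac{q^{d-e+f} - q^d}{1 - q^d} \, \theta(da - d + e)
        + \dfrac{1 - q^{d-e+f}}{1 - q^d} \, \theta(da + e) & \text{if } f < e, \\[3mm]
      \theta(da + e) & \text{if } f = e, \\[2mm]
      \dfrac{q^{f-e} - q^d}{1 - q^d} \, \theta(da + e)
        + \dfrac{1 - q^{f-e}}{1 - q^d} \, \theta(da + d + e) & \text{if } f > e,
    \end{cases}
  \end{multline}
  and
  \begin{equation}
  \label{eqMainOdd}
    (q^{d}; q^{2d})_\infty (q^2; q^2)_\infty \sum_{n \geq 0} {}_d\overline{B}_{K, da}(n) q^n = \theta(da).
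  \end{equation}
\end{theorem}

The statement in~\cite{Kur} also assumes $a \geq 1$ and $d \leq k$, which we will not need.

For integers $j \geq 1$, $n \geq 0$ and $b$, define
\begin{align}
\label{eqGamma}
  \gamma_j(n) & = (-1)^n q^{Kn(n+j) + d\binom{n+1}{2}} \, \frac{(q^{dj}; q^d)_n}{(q^d; q^d)_n}, \\
\label{eqS}
  S_j(b) & = \sum_{n \geq 0} \gamma_j(n) \left( q^{-nb} - q^{(n+j)b} \right).
\end{align}
The sum converges formally, because the order of its $n$th summand grows quadratically in $n$.

\begin{lemma}
\label{lmSeries}
  For all integers $j \geq 1$ and $b$,
  \begin{enumerate}[\upshape (i)]
    \item $S_1(b) = \theta(b)$;
    \item $S_j(0) = 0$ and $q^{jb} S_j(-b) + S_j(b) = 0$;
    \item $S_j(b+d) - S_j(b) = (1 - q^{dj}) \, q^{jb} \, S_{j+1}(K - b)$;
    \item $S_j(b) \in 1 + q^j \, \mathbb{Z}[[q]]$ if $1 \leq b \leq K + d$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) We have $\gamma_1(n) = (-1)^n q^{(2K+d)\binom{n+1}{2}}$.
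  So the $n$th summand of $S_1(b)$ is the sum of the terms $m = -n$ and $m = n+1$ of \eqref{eqJTP}.

  (ii) Both identities hold summand by summand.

  (iii) Since $(q^{dj}; q^d)_{n+1} = (1 - q^{dj}) (q^{d(j+1)}; q^d)_n$, definition \eqref{eqGamma} gives
  \begin{align}
  \label{eqGammaOne}
    (1 - q^{d(n+j)}) \, \gamma_j(n) & = (1 - q^{dj}) \, q^{-Kn} \, \gamma_{j+1}(n), \\
  \label{eqGammaTwo}
    (1 - q^{-d(n+1)}) \, \gamma_j(n+1) & = (1 - q^{dj}) \, q^{K(n+j+1)} \, \gamma_{j+1}(n).
  \end{align}
  Apply \eqref{eqGammaOne} to the first sum below,
  and \eqref{eqGammaTwo} to the second after replacing $n$ by $n+1$:
  \begin{align*}
    & S_j(b+d) - S_j(b) \\
    & \qquad = \sum_{n \geq 0} (1 - q^{d(n+j)}) \gamma_j(n) q^{(n+j)b}
      - \sum_{n \geq 1} (1 - q^{-dn}) \gamma_j(n) q^{-nb} \\
    & \qquad = (1 - q^{dj}) \, q^{jb} \sum_{n \geq 0} \gamma_{j+1}(n)
      \left( q^{-n(K-b)} - q^{(n+j+1)(K-b)} \right).
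  \end{align*}
  The last sum is $S_{j+1}(K-b)$.

  (iv) The summand $n = 0$ is $1 - q^{jb}$.
  In a summand with $n \geq 1$, every exponent of $q$ is at least
  $Kn(n+j) + dn - n(K+d) = Kn(n+j-1) \geq j$.
\end{proof}

Now call either all even or all odd positive integers \emph{restricted}, and call the others \emph{free}.
Put $\delta_j = d$ if $j$ is restricted and $\delta_j = 1$ if $j$ is free.
We define $R_j(b)$ for all integers $b$.
For restricted $j$ we round up to a multiple of $d$:
\begin{equation}
\label{eqRound}
  R_j(b) = S_j\bigl( d \lceil b/d \rceil \bigr).
\end{equation}
For free $j$ we interpolate: if $c \equiv K \pmod{d}$ and $0 \leq r \leq d$, then
\begin{equation}
\label{eqInterp}
  R_j(c + r) = \frac{q^{jr} - q^{jd}}{1 - q^{jd}} \, S_j(c) + \frac{1 - q^{jr}}{1 - q^{jd}} \, S_j(c + d).
\end{equation}
This is unambiguous, because for $r = 0$ and for $r = d$ the right side is $S_j(c+r)$.

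\begin{lemma}
\label{lmSum}
  For $j \geq 1$ and $b \geq 0$,
  \[
    R_j(b) = (1 - q^{j\delta_j}) \sum_{\substack{0 \leq t < b \\ \delta_j \mid t}} q^{jt} \, R_{j+1}(K - t).
  \]
\end{lemma}

\begin{proof}
  We show that $R_j(0) = 0$, and that $R_j(t+1) - R_j(t)$ is the contribution of $t$ to the right side.

  Let $j$ be restricted.  Then $R_j(0) = S_j(0) = 0$.
  The difference $R_j(t+1) - R_j(t)$ vanishes unless $d \mid t$, and in that case it is
  \[
    S_j(t+d) - S_j(t) = (1 - q^{jd}) \, q^{jt} \, S_{j+1}(K - t)
  \]
  by Lemma \ref{lmSeries}(iii).
  Here $S_{j+1}(K-t) = R_{j+1}(K-t)$, since $j+1$ is free and $K - t \equiv K \pmod{d}$.

  Let $j$ be free.  If $e = d$, then $0 \equiv K \pmod{d}$, so $R_j(0) = S_j(0) = 0$.
  If $2e = d$, then \eqref{eqInterp} with $c = -e$, $r = e$ and Lemma \ref{lmSeries}(ii) give
  \[
    R_j(0) = \frac{q^{je} S_j(-e) + S_j(e)}{1 + q^{je}} = 0.
  \]
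  Next write $t = c + r$ with $c \equiv K \pmod{d}$ and $0 \leq r < d$.
  By \eqref{eqInterp} and Lemma \ref{lmSeries}(iii),
  \begin{align*}
    R_j(t+1) - R_j(t)
    & = \frac{(1 - q^j) \, q^{jr}}{1 - q^{jd}} \bigl( S_j(c+d) - S_j(c) \bigr) \\
    & = (1 - q^j) \, q^{jt} \, S_{j+1}(K - c).
  \end{align*}
  Here $S_{j+1}(K-c) = R_{j+1}(K-t)$, since $j+1$ is restricted and $K - t$ rounds up to $K - c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
  Let $0 \leq b \leq K$.
  Apply Lemma \ref{lmSum} for $j = 1, \ldots, N$ in turn, and name the $j$th summation variable $f_j$.
  At each step $0 \leq f_j < K$, so the next argument $K - f_j$ lies between $1$ and $K$.
  The result is
  \[
    R_1(b) = \Biggl( \prod_{j=1}^{N} (1 - q^{j\delta_j}) \Biggr)
      \sum_{f_1, \ldots, f_N} q^{f_1 + 2f_2 + \cdots + Nf_N} \, R_{N+1}(K - f_N),
  \]
  summed over $f_j \geq 0$ with $\delta_j \mid f_j$, $f_1 < b$, and $f_{j+1} < K - f_j$ for $j < N$.
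  These sequences are exactly the partitions with no part larger than $N$
  that satisfy \eqref{eqGordonCond} and have $\delta_j \mid f_j$ for all $j$.
  If $N+1$ is restricted, then $R_{N+1}(K - f_N) \in 1 + q^{N+1} \mathbb{Z}[[q]]$
  by \eqref{eqRound} and Lemma \ref{lmSeries}(iv).
  Letting $N \to \infty$ through such values, we obtain
  \begin{equation}
  \label{eqMaster}
    R_1(b) = G(b) \prod_{j \geq 1} (1 - q^{j\delta_j}),
  \end{equation}
  where $G(b)$ generates all partitions that satisfy \eqref{eqGordonCond}
  and have $\delta_j \mid f_j$ for all $j$.

  It remains to read off the theorem, using $S_1 = \theta$.
  If the odd integers are restricted, the product in \eqref{eqMaster} is
  $(q^d; q^{2d})_\infty (q^2; q^2)_\infty$, and $R_1(da) = \theta(da)$.
  This is \eqref{eqMainOdd}.

  If the even integers are restricted, the product is $(q^{2d}; q^{2d})_\infty (q; q^2)_\infty$.
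  The right side of \eqref{eqMainEven} is $R_1(da+f)$, as one sees from \eqref{eqInterp} with
  \[
    (c, r) = \begin{cases}
      (da - d + e, \ d - e + f) & \text{if } f < e, \\
      (da + e, \ f - e) & \text{if } f \geq e.
    \end{cases}
  \]
  This proves \eqref{eqMainEven} whenever $da + f \leq K$.
  Otherwise $a = k$ and $f > e$, and both sides of \eqref{eqMainEven} are the same as for $f = e$:
  the left side because $f_1 + f_2 < K$ already forces $f_1 < K$,
  and the right side because $\theta(K+d) = \theta(K)$ and the two weights add up to $1$.
\end{proof}

\section{Construction of the Series}
\label{secConstruction}

The proof is complete, and does not depend on this section.
Here we explain why one series is enough, and how to find it.

Consider the partitions with no part smaller than $j$ such that $f_j < b$,
and such that $f_i + f_{i+1} < K$ and $\delta_i \mid f_i$ for all $i$.
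Let $U_j(b)$ be their generating function multiplied by $\prod_{i \geq j} (1 - q^{i\delta_i})$.
Take $0 \leq b < K$, and raise the bound on $f_j$ from $b$ to $b + d$.
If $j$ is restricted and $d \mid b$, the only new value is $f_j = b$,
and it leaves the condition $f_{j+1} < K - b$.
If $j$ is free and $b \equiv K \pmod{d}$, the new values are $b, \ldots, b + d - 1$.
Each of them leaves that same condition, because $f_{j+1}$ and $K - b$ are multiples of $d$.
Since
\[
  (1 - q^j) \left( q^{jb} + \cdots + q^{j(b+d-1)} \right) = (1 - q^{dj}) \, q^{jb},
\]
both situations lead to
\[
  U_j(b+d) - U_j(b) = (1 - q^{dj}) \, q^{jb} \, U_{j+1}(K - b).
\]
Thus the parity of $j$ does not change the equation.
It only selects the progression of $b$'s on which the equation is read.

This suggests imposing the equation for all integers $b$, which is Lemma \ref{lmSeries}(iii).
It can then be solved for $S_{j+1}$, so the choice $S_1 = \theta$ determines every $S_j$.
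As \eqref{eqGammaOne} records, each step multiplies the $n$th coefficient by
$q^{Kn} (1 - q^{d(n+j)}) / (1 - q^{dj})$, and \eqref{eqGamma} results.
In terms of the Rogers-Selberg series $Q_{k,a}(x; q)$, normalized as in~\cite[Section 4]{Kur},
\[
  S_j(b) = (q^{dj}; q^d)_\infty \, Q_{K/d, \, b/d}\bigl( q^{d(j-1)}; q^d \bigr).
\]

The hypothesis on $e$ also acquires a plain meaning.
It says that the progression $K + d\mathbb{Z}$ is symmetric about $0$.
Then $0$ is an endpoint or the midpoint of an interval of interpolation,
and the reflection formula of Lemma \ref{lmSeries}(ii) makes $R_j(0)$ vanish.

Finally, $S_j$ and $R_j$ depend on $j$ only through $q^j$ and the parity of $j$.
If $q^j$ is replaced by $xq^j$ throughout,
Lemma \ref{lmSeries}(ii)--(iv), Lemma \ref{lmSum} and \eqref{eqMaster} keep their proofs,
now with coefficients in $\mathbb{Z}[x, x^{-1}]$, and $x$ marks the number of parts.
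So the argument also yields the two-variable generating functions studied in~\cite{Kur}.

\section{Future Research}
\label{secFuture}

We close with three comments on open directions.

The remaining values of $e$ are left open in~\cite{Kur}.
The differences $R_j(t+1) - R_j(t)$ in Lemma \ref{lmSum} were computed without any assumption on $K$.
For general $K$, the lemma therefore holds with $R_j(0)$ added to its right side.
We do not know whether the extra terms produced by the iteration can be summed in a useful form.

It is also asked in~\cite{Kur} whether there are multiple series with positive coefficients for $d > 2$.
When $e \mid b$, this question reduces to $d \leq 2$.
Write $f_i = e g_i + r_i$ with $0 \leq r_i < e$;
for $e = 2$ this is the pairing of equal parts used in~\cite{CSS}.
For restricted $i$, the condition $d \mid f_i$ means that $r_i = 0$ and $(d/e) \mid g_i$.
Hence $r_i + r_{i+1} < e$ for all $i$.
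As $e$ divides $K$ and $b$, condition \eqref{eqGordonCond} becomes $g_1 < b/e$ and $g_i + g_{i+1} < K/e$.
Displaying the parameters of $G$, we get
\[
  G_{d, K}(b; q) = G_{d/e, \, K/e}(b/e; q^e)
  \prod_{i \text{ free}} \left( 1 + q^i + \cdots + q^{(e-1)i} \right).
\]
Since $d/e$ is $1$ or $2$, the multiple series of~\cite{AndrewsPNAS, AndrewsParity}
give manifestly positive expressions for the generating functions in \eqref{eqMainOdd}
and in the case $f = e$ of \eqref{eqMainEven}.
It would be interesting to have such expressions when $d \nmid 2K$.

Lastly, the weights in \eqref{eqInterp} also occur in the overpartition identities of~\cite{KZ}.
We expect that their proof can be shortened in the same way, but we have not carried this out.

\begin{thebibliography}{99}

\bibitem{AndrewsAnalytic}
G.~E. Andrews, \emph{An analytic proof of the Rogers-Ramanujan-Gordon identities},
Amer. J. Math. \textbf{88} (1966), 844--846.

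\bibitem{AndrewsPNAS}
G.~E. Andrews, \emph{An analytic generalization of the Rogers-Ramanujan identities for odd moduli},
Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974), 4082--4085.

\bibitem{AndrewsBook}
G.~E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, Reading, MA, 1976.

\bibitem{AndrewsParity}
G.~E. Andrews, \emph{Parity in partition identities},
Ramanujan J. \textbf{23} (2010), 45--90.

\bibitem{AB}
G.~E. Andrews and R.~J. Baxter, \emph{A motivated proof of the Rogers-Ramanujan identities},
Amer. Math. Monthly \textbf{96} (1989), 401--409.

\bibitem{Bressoud}
D.~M. Bressoud, \emph{A generalization of the Rogers-Ramanujan identities for all moduli},
J. Combin. Theory Ser. A \textbf{27} (1979), 64--68.

\bibitem{CSS}
W.~Y.~C. Chen, D.~D.~M. Sang, and D.~Y.~H. Shi,
\emph{Involutions for Rogers-Ramanujan-Gordon type identities with parity restrictions},
arXiv:1004.4273.

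\bibitem{DJ}
J.~Dousse and J.~Jang,
\emph{Andrews-Gordon type identities with parity restrictions through particle motion},
arXiv:2603.05300.

\bibitem{Gordon}
B.~Gordon, \emph{A combinatorial generalization of the Rogers-Ramanujan identities},
Amer. J. Math. \textbf{83} (1961), 393--399.

\bibitem{KimYee}
S.~Kim and A.~J. Yee,
\emph{The Rogers-Ramanujan-Gordon identities, the generalized G\"{o}llnitz-Gordon identities, and parity questions},
J. Combin. Theory Ser. A \textbf{120} (2013), 1038--1056.

\bibitem{Kur}
K.~Kur\c{s}ung\"{o}z, \emph{Andrews style partition identities},
Ramanujan J. \textbf{36} (2015), 249--265; arXiv:1302.6702.

\bibitem{KZ}
K.~Kur\c{s}ung\"{o}z and M.~Zadehdabbagh,
\emph{Modulo $d$ extension of parity results in Rogers-Ramanujan-Gordon type overpartition identities},
arXiv:2211.04749.

\bibitem{LZ}
J.~Lepowsky and M.~Zhu, \emph{A motivated proof of Gordon's identities},
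Ramanujan J. \textbf{29} (2012), 199--211; arXiv:1205.6570.

\bibitem{RR}
L.~J. Rogers and S.~Ramanujan, \emph{Proof of certain identities in combinatory analysis},
Proc. Cambridge Philos. Soc. \textbf{19} (1919), 211--216.

\bibitem{Schur}
I.~Schur, \emph{Ein Beitrag zur additiven Zahlentheorie und zur Theorie der Kettenbr\"{u}che},
Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1917), 302--321.

\bibitem{Selberg}
A.~Selberg, \emph{\"{U}ber einige arithmetische Identit\"{a}ten},
Avh. Norske Vid.-Akad. Oslo I (1936), no.~8, 1--23.

\end{thebibliography}

\end{document}
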